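\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\E}{{\mathcal E}}
\renewcommand{\L}{{\mathcal L}}

\begin{document}
\title[Chen's theorem on Seifert fibered four-manifolds]{A direct proof of Chen's theorem on Seifert fibered four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of W. Chen states that a nonzero Seiberg-Witten invariant forces the regular fiber of a Seifert fibered $4$-manifold to have infinite order in the fundamental group and, when $b_2^{+}>1$, forces every spherical class in $H_2$ to be torsion. We give a proof which needs no geometrization, no equivariant sphere theorem, and no gluing or de-singularization formula. Its main step is a count of the zeros of a holomorphic section over a cyclic branched cover of the $2$-sphere.
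\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed, connected, oriented $4$-manifold with a smooth, effective circle action that has no fixed points. The orbit map $\pi:X\rightarrow Y$ is called a {\it Seifert fibration}. A nontrivial isotropy group rotates the normal space of its orbit about an axis. Hence the space $|Y|$ underlying the orbifold $Y$ is a closed, oriented $3$-manifold, in which the singular fibers are recorded by a link.

This paper is concerned with the restrictions that Seiberg-Witten theory places on $\pi$. We write $SW_X(\L)\in\Z$ for the invariant of a $Spin^c$-structure $\L$. When $b_2^{+}=1$ there are two functions $SW_X$, one for each chamber. As in \cite{C}, we then say that $X$ has nonzero Seiberg-Witten invariant if at least one of them is not identically zero.

\subsection{Fibers and spherical classes}

Our purpose is to give a simpler proof of the following result.

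\begin{theorem}
{\em(Chen \cite{C})} Let $\pi:X\rightarrow Y$ be a Seifert fibration, where $X$ has $b_2^{+}\geq 1$ and nonzero Seiberg-Witten invariant.
\begin{itemize}
\item[(1)] A regular fiber represents a central element of infinite order in $\pi_1(X)$.
\item[(2)] If $b_2^{+}>1$, the image of the Hurewicz map $\pi_2(X)\rightarrow H_2(X;\Z)$ is finite.
\end{itemize}
\end{theorem}

The proof in \cite{C}, which reappears in \cite{C2}, moves the invariant from $X$ to $Y$ by a formula of Baldridge \cite{Bald}, and from $Y$ to $|Y|$ by the de-singularization formula of \cite{C1}. The latter rests on orbifold versions of the gluing theorems in \cite{MMS,T}. The geometrization of $3$-orbifolds \cite{BLP} then provides a finite manifold cover of $Y$, to which the equivariant sphere theorem \cite{MY} is applied.

Our proof of (1) uses none of these results. Beyond the basic properties of the Seiberg-Witten equations, it needs the wall-crossing formula, and the prime decomposition and sphere theorems for the manifold $|Y|$. Part (2) needs Baldridge's formula in addition, for the sole purpose of changing the Euler class.

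\subsection{A vanishing theorem}

From now on, homology and cohomology have real coefficients unless others are shown. Let $n$ be a common multiple of the orders of the isotropy groups. Then $P=X/\Z_n$ is a principal circle bundle over $|Y|$, and $e=c_1(P)/n\in H^2(|Y|)$ is the {\it Euler class} of $\pi$. The group $\Z_n$ acts trivially on cohomology, so $H^\ast(P)\cong H^\ast(X)$, and $\pi$ has a Gysin sequence. In particular,
\begin{equation}\label{betti}
\begin{array}{ll}
H^1(X)=\pi^\ast H^1(|Y|) \mbox{ and } b_1(Y)=b_2^{+}+1 & \mbox{if } e\neq 0,\\
b_1(Y)=b_2^{+} & \mbox{if } e=0.
\end{array}
\end{equation}
Here we used $b_2^{+}=b_1(X)-1$. This holds because $X$ has Euler number zero, so that $b_2(X)=2b_1(X)-2$, while $\pi^\ast H^2(|Y|)$ is isotropic of dimension $b_1(X)-1$.

Both parts of Theorem 1.1 will be deduced from one statement.

\begin{theorem}
Suppose an embedded $2$-sphere $S$ separates $|Y|$ into two pieces, on each of which $e$ restricts to a nonzero class. Then $SW_X=0$, in both chambers if $b_2^{+}=1$.
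\end{theorem}

The sphere may meet the singular link many times, and we make no attempt to simplify the intersection. A nonzero invariant would produce a holomorphic section of a line bundle on a cyclic branched cover of $S$. Since $S$ separates, the branch points are joined in pairs by arcs of the singular link. Each pair forces the section to vanish to a certain total order, and these zeros outnumber the degree of the bundle.

\vspace{2mm}

\noindent{\bf Remarks:}\hspace{1mm}
(1) For free actions on symplectic manifolds, Theorem 1.1(1) goes back to Kotschick \cite{Ko}; see also Bowden \cite{Bow}. The use of the prime decomposition of the base comes from that setting.

(2) Theorem 1.2 can also be derived from the results of \cite{C,C1}; our contribution is the direct proof. The closest earlier argument is that of Fr{\o}yshov (\cite{Fr}, Theorem 1.1). He stretches a neck, with a non-exact perturbation, along a hypersurface $N$ of positive scalar curvature such that $H^2(X)\rightarrow H^2(N)$ is nonzero. We follow the same plan with $N=\pi^{-1}(S)$. This manifold is in general aspherical, and the count of zeros replaces the curvature hypothesis.

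(3) The analytic tools are standard. Lemma 2.1 is the neck-stretching argument of Kronheimer and Mrowka \cite{KM1}, in the perturbed form of \cite{MST,Fr}. The change of sign which decouples the Dirac equation is Witten's \cite{W}. For monopoles on Seifert $3$-manifolds as holomorphic sections, and for lifting an action by parallel transport, see Mrowka, Ozsv\'{a}th and Yu \cite{MOY}. We prove what we need from these sources.

\section{Vanishing of the Seiberg-Witten invariant}

We use the conventions of \cite{KM2}, Chapter I. Thus $\rho$ is Clifford multiplication, $W^{+}$ is the positive spinor bundle of $\L$, and $c_1(\L)=c_1(\det W^{+})$. We write $F_A$ for the curvature induced on $\det W^{+}$ by a $Spin^c$-connection $A$. For a closed real $2$-form $\omega$, the Seiberg-Witten equations read
\begin{equation}\label{sw}
D_A\Phi=0,\qquad \tfrac12\rho(G)=(\Phi\Phi^\ast)_0,\qquad \mbox{where } G=F_A+i\omega.
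\end{equation}
The same formulas define the equations on a $3$-manifold. An oriented hypersurface $N$ with positive unit normal $\nu$ has spinor bundle $W^{+}|_N$, on which $\xi\in TN$ acts by $\rho(\nu)^{-1}\rho(\xi)$. On a closed manifold of dimension $3$ or $4$, with scalar curvature $s$, put
$$
\E(A,\Phi)=\int \tfrac14|G|^2+|\nabla_A\Phi|^2+\tfrac14|\Phi|^4+\tfrac{s}{4}|\Phi|^2
-\tfrac12\langle\rho(i\omega)\Phi,\Phi\rangle .
$$
With the norm $|a|^2=\frac12\mbox{tr}(a^\ast a)$ on endomorphisms, the Weitzenb\"{o}ck formula $D_A^\ast D_A=\nabla_A^\ast\nabla_A+\frac{s}{4}+\frac12\rho(F_A)$ gives
\begin{equation}\label{energy}
\E(A,\Phi)=\|D_A\Phi\|^2+\|\tfrac12\rho(G)-(\Phi\Phi^\ast)_0\|^2+\tfrac14\int G\wedge G.
\end{equation}
In dimension $3$ the last term is absent, so $\E\geq 0$, with equality exactly at the solutions.

Call $\L$ {\it persistent} if (\ref{sw}) has a solution on $X$ for every metric and every closed $\omega$. Having no solution is an open condition. Hence $\L$ is persistent if $b_2^{+}>1$ and $SW_X(\L)\neq 0$, or if $b_2^{+}=1$ and $SW_X(\L)\neq 0$ in both chambers.

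\begin{lemma}
Let $\L$ be persistent, and let $N\subset X$ be a closed, connected, oriented hypersurface with any metric. If $\omega$ is a closed $2$-form on $N$ whose class extends to $X$, then {\em(\ref{sw})} has a solution on $N$.
\end{lemma}

\begin{proof}
Extend the metric and the closed form to $X$ so that on a collar of $N$ the metric is a product and the form is pulled back from $N$. Stretch the collar to $[0,R]\times N$, and take a solution. By (\ref{energy}) its energy is $-\frac14(2\pi c_1(\L)-[\omega])^2$, which is independent of $R$. Outside the collar, the integrand of $\E$ has a lower bound independent of $R$. On the collar it is at least the integrand of the restriction to the slice $\{t\}\times N$. So some slice has energy $O(1/R)$, and $\inf\E=0$ on $N$.

Along a minimizing sequence on $N$, the norms $\|F_A\|_{L^2}$, $\|\nabla_A\Phi\|_{L^2}$ and $\|\Phi\|_{L^4}$ are bounded. In Coulomb gauge with bounded harmonic part, $A$ is then bounded in $L^2_1$, and hence so is $\Phi$. A subsequence converges weakly in $L^2_1$ and strongly in $L^4$. The limit solves (\ref{sw}), and it is smooth by elliptic regularity.
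\end{proof}

Let $v$ be the vector field generating the action, with period $2\pi$. Given an invariant metric on $X$, set $\eta=\langle v,\cdot\rangle/|v|^2$. This form is invariant, with $\eta(v)=1$ and $\iota_v d\eta=0$.

\begin{lemma}
If $\L$ is persistent, then $c_1(\L)$ is represented by a closed form $\kappa$ with $\iota_v\kappa=0$. Moreover, for any invariant metric, the circle action lifts to a unitary action on the spinor bundles which respects Clifford multiplication.
\end{lemma}

\begin{proof}
For an embedded loop $\gamma$ in the regular part of $Y$, the torus $T=\pi^{-1}(\gamma)$ has a neighborhood $T\times D^2$. Apply Lemma 2.1 to its boundary, with a flat metric and $\omega=0$. There $\E=0$ forces $F_A=0$, so $c_1(\L)[T]=0$.

Let $\kappa_0$ be an invariant representative of $c_1(\L)$. The $1$-form $\iota_v\kappa_0$ is closed. A generic loop in $X$ sweeps out a torus $T$ as above, and the period of $\iota_v\kappa_0$ on the loop is $\pm\frac{1}{2\pi}\int_T\kappa_0=0$. Thus $\iota_v\kappa_0=df$ for a function $f$, necessarily invariant, and we take $\kappa=\kappa_0+d(f\eta)$.

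Choose a connection on $\det W^{+}$ with curvature $-2\pi i\kappa$. The flow of $v$ acts on frames by its derivative and on $\det W^{+}$ by parallel transport. It therefore acts on the principal $Spin^c$-bundle, which double covers their fiber product. At time $2\pi$ it multiplies spinors by a function whose square is the holonomy around the orbits. This function is constant because $\iota_v\kappa=0$. Multiplying the lifted flow by $e^{ict}$ for a suitable $c\in\R$ makes it $2\pi$-periodic.
\end{proof}

\noindent{\bf Proof of Theorem 1.2}

\vspace{1mm}

Suppose that $SW_X(\L)\neq 0$. We first check that $\L$ is persistent, which is only an issue when $b_2^{+}=1$. In that case $b_1(X)=b_1(Y)=2$ by (\ref{betti}). The expected dimension of the moduli space is nonnegative, so by the wall-crossing formula \cite{LL,OT} the two values of $SW_X(\L)$ differ by $\pm\frac12(x_1x_2\,c_1(\L))[X]$, where $x_1,x_2$ is a basis of $H^1(X;\Z)$. All triple products on the $2$-dimensional space $H^1(|Y|)$ vanish, and by Poincar\'{e} duality so do all products of two of its elements. Hence $x_1x_2=0$ in $H^2(X)$, and the two values agree.

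\vspace{1mm}

{\bf Step 1}: {\it The hypersurface.} Isotope $S$ so that it meets a tubular neighborhood of the singular link in meridian discs. Let $Y_1,Y_2\subset |Y|$ be its two sides, and put $X_j=\pi^{-1}(Y_j)$ and $N=\pi^{-1}(S)=\partial X_1$. As $e|_{Y_j}\neq 0$, the Gysin sequence gives $H^1(X_j)=\pi^\ast H^1(Y_j)$. Since $H^1(S)=0$, the restriction $H^1(X_j)\rightarrow H^1(N)$ is zero, and so is its dual $H^2(N)\rightarrow H^3(X_j,N)$. Thus every class in $H^2(N)$ extends over $X_1$ and over $X_2$, and therefore over $X$.

Because $S$ bounds, $P$ is trivial over $S$. So there is a map $u:N\rightarrow\s^1$ with $u(e^{it}x)=e^{int}u(x)$, which we may take to be smooth by approximating and averaging. The closed, possibly disconnected surface $\Sigma=u^{-1}(1)$ is transverse to the orbits, and
$$
N=(\s^1\times\Sigma)/\Z_n,\qquad S=\Sigma/\Z_n.
$$
Give $N$ the local product metric defined by a $\Z_n$-invariant metric on $\Sigma$, with $|v|=1$, and extend it to an invariant metric on $X$. On $N$ the form $\omega=\ast\eta$ is parallel. It orients $\Sigma$ and makes $H=v^\perp\subset TN$ a complex line bundle, with $H|_\Sigma=T\Sigma$. For $\kappa$ as in Lemma 2.2,
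\begin{equation}\label{degree}
\frac{2\pi}{n}\,c_1(\L)[\Sigma]=\int_N\eta\wedge\kappa=\int_{X_1}d\eta\wedge\kappa=0,
\end{equation}
since $d\eta\wedge\kappa$ is a $4$-form annihilated by $\iota_v$.

\vspace{1mm}

{\bf Step 2}: {\it A holomorphic section.} By Lemma 2.1 there is a solution $(A,\Phi)$ on $N$ with perturbation $\omega$. The parallel involution $J=\rho(i\omega)=-i\rho(\nu)^{-1}\rho(v)$ splits $W^{+}|_N$ into line bundles $E$ and $E^\prime$, on which $J=1$ and $J=-1$ respectively. Clifford multiplication identifies $E^\prime$ with $H\otimes E$. Write $\Phi=(\alpha,\beta)$.

The definition of $\E$ shows that $\E(A,J\Phi)=\E(A,\Phi)=0$. So $J\Phi=(\alpha,-\beta)$ also solves the Dirac equation, and $D_A\alpha=0$. The components of this equation in $E$ and $E^\prime$ are
$$
\nabla_v\alpha=0,\qquad \bar{\partial}_A\alpha=0,
$$
where $\bar{\partial}_A$ is taken along $H$. Write $\eta\wedge F_A=if\,\eta\wedge\omega$. The diagonal part of the curvature equation is $f+1=|\alpha|^2-|\beta|^2$, and $f$ has mean zero by (\ref{degree}). Hence $\alpha\not\equiv 0$. Now $|\alpha|$ is constant on orbits, and $\Z_n$ permutes the components of $\Sigma$ transitively. Therefore $\alpha|_\Sigma$ is a holomorphic section of $E|_\Sigma$ with finitely many zeros.

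We may assume that $\alpha$ is invariant under a lift of the action given by Lemma 2.2. Indeed, such a lift preserves $E$, where its generator is $\nabla_v+ih$ for a real function $h$. It sends $\alpha$ to $ih\alpha$, so by periodicity the mean of $h$ is an integer on every orbit where $\alpha\neq 0$. These orbits are dense, so the mean is the same integer on all orbits. Multiplying the lift by a character of the circle, we make it zero. Then $h=v(\phi)$ for $\phi(x)=\frac{1}{2\pi}\int_0^{2\pi}t\,h(e^{it}x)\,dt$, and the gauge transform $e^{-i\phi}\alpha$ is invariant.

\vspace{1mm}

{\bf Step 3}: {\it Counting zeros.} The singular link meets $Y_1$ in circles and in arcs $\tau_1,\cdots,\tau_r$, where $r\geq 0$. The $2r$ endpoints are the branch points of $\Sigma\rightarrow S$. Let $\tau$ be one of the arcs, with isotropy group $\Z_m$. There are $n/m$ points of $\Sigma$ over each endpoint. Let $a,b\geq 0$ be the orders of vanishing of $\alpha|_\Sigma$ at the points over the two endpoints. We claim that
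\begin{equation}\label{pair}
a+b\geq m-1.
\end{equation}

The annulus $Z=\pi^{-1}(\tau)$ is fixed pointwise by $\Z_m$. Let $w$ be a unit vector field tangent to $Z$ and orthogonal to $v$. The operator $-i\rho(w)^{-1}\rho(v)$ has eigenvalues $\pm|v|$ on $W^{+}|_Z$. The group $\Z_m$ acts on its two eigenbundles by characters $\lambda_{+},\lambda_{-}$, which are constant since $Z$ is connected. Along $\partial Z$ the outward normal $\nu$ is fixed by $\Z_m$, so it is tangent to $Z$. Hence $w=\nu$ at one end of $Z$, say the first, and $w=-\nu$ at the second.

It follows that the characters on $(E,E^\prime)$ are $(\lambda_{+},\lambda_{-})$ at the first end and $(\lambda_{-},\lambda_{+})$ at the second. As $E^\prime=H\otimes E$, the character on $T\Sigma$ is $\zeta=\lambda_{-}/\lambda_{+}$ at the first end and $\zeta^{-1}$ at the second. It has order $m$ because the action is effective. The leading Taylor terms of $\alpha|_\Sigma$ at the two ends are nonzero multiples of $z^a$ and $z^b$, in local holomorphic coordinates. Their invariance gives
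$$
\zeta^{a}=\lambda_{+},\qquad \zeta^{-b}=\lambda_{-}.
$$
Thus $\zeta^{a+b+1}=1$, which proves (\ref{pair}).

Let $m_j$ be the order of the isotropy group along $\tau_j$, and put $d=\sum_j\frac{n}{m_j}(m_j-1)$. Then $\deg E|_\Sigma\geq d$ by (\ref{pair}), while $\deg T\Sigma=2n-2d$ by the Riemann-Hurwitz formula. Consequently
$$
c_1(\L)[\Sigma]=2\deg E|_\Sigma+\deg T\Sigma\geq 2n,
$$
which contradicts (\ref{degree}). \hfill$\Box$

\section{Topological constraints via prime decomposition}

We recall two classical facts (cf. \cite{H}, Chapters 3 and 4). A closed, oriented $3$-manifold is a connected sum of prime manifolds, each of which is either irreducible or $\s^1\times\s^2$. By the sphere theorem, the irreducible ones have $\pi_2=0$. Write $|Y|=M_1\#\cdots\# M_l$ in this way, and let $q_j:|Y|\rightarrow M_j$ be the collapsing maps, so that $H^2(|Y|;\Z)=\bigoplus_j q_j^\ast H^2(M_j;\Z)$.

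\vspace{2mm}

\noindent{\bf Proof of Theorem 1.1(1)}

\vspace{1mm}

The fiber is central because the action sweeps any based loop into a map of a torus. Suppose it has finite order. Its image in $P$ is $n$ times the fiber of $P$, so that fiber has finite order too. Hence the boundary map $\pi_2(|Y|)\rightarrow\pi_1(\s^1)$ of $P$, which is evaluation of $\pm c_1(P)$, is nonzero. A class pulled back from an irreducible summand vanishes on $\pi_2(|Y|)$. So we can write $|Y|=(\s^1\times\s^2)\# M^\prime$, where $e$ is nonzero on $S_0=\{pt\}\times\s^2$. By (\ref{betti}), $b_1(M^\prime)=b_2^{+}\geq 1$.

Consider the loop $\s^1\times\{pt\}$ and its band sum, away from $S_0$, with a loop that is nonzero in $H_1(M^\prime)$. Each meets $S_0$ transversely in one point, and their classes are linearly independent. So one of them, say $\gamma$, spans a line in $H_1(|Y|)$ which does not contain the Poincar\'{e} dual of $e$.

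Let $U$ be a regular neighborhood of $S_0\cup\gamma$. Its boundary consists of two copies of $S_0$ joined by a tube, and so is a $2$-sphere. The class $e$ is nonzero on $U$, since $S_0\subset U$. It is also nonzero on the complement, for otherwise its Poincar\'{e} dual would come from $H_1(U)=\R[\gamma]$. This contradicts Theorem 1.2. \hfill$\Box$

\vspace{2mm}

For part (2) we compare different Seifert fibrations over $Y$. The group $\mbox{Pic}^t(Y)$ of orbifold complex line bundles acts freely and transitively on the $Spin^c$-structures of $Y$. When $b_1(Y)>1$, the orbifold has an integer-valued Seiberg-Witten invariant $SW_Y$ on this set \cite{Bald}, whose support is finite by the usual a priori bounds. We need no information about its values.

\begin{theorem}
{\em(Baldridge \cite{Bald}, Theorem C and Corollary 25)} Suppose $b_1(Y)>1$, and let the $4$-manifold $X$ be the unit circle bundle of $\chi\in\mbox{\em Pic}^t(Y)$. Then for every $Spin^c$-structure $\xi$ on $Y$,
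$$
SW_X(\pi^\ast\xi)=\sum_{\xi^\prime\in\,\xi+\Z\chi}SW_Y(\xi^\prime).
$$
If $b_2^{+}>1$, then $SW_X$ vanishes on the $Spin^c$-structures which are not pulled back from $Y$.
\end{theorem}

\begin{lemma}
If $X$ has $b_2^{+}>1$ and nonzero Seiberg-Witten invariant, then at most one prime summand of $|Y|$ has $b_1>0$.
\end{lemma}

\begin{proof}
Otherwise there are a separating $2$-sphere in $|Y|$ and a class $c\in H^2(|Y|;\Z)$ which is non-torsion on both sides of it. Regard $c$ as an orbifold line bundle with trivial isotropy representations, and let $X^{(k)}$ be the unit circle bundle of $\chi+kc$. Locally over $Y$ it is isomorphic to $X$, so it is a Seifert fibered $4$-manifold. For large $k$ its Euler class $e+kc$ is nonzero on both sides of the sphere, and Theorem 1.2 gives $SW_{X^{(k)}}=0$.

On the other hand, $b_1(Y)>1$ by (\ref{betti}), and Theorem 3.1 for $X$ shows that the finite support of $SW_Y$ is not empty. Since $e+kc$ tends to infinity in $H^2(|Y|)$, for large $k$ no two elements of this support differ by a multiple of $\chi+kc$. Then one of the sums in Theorem 3.1 for $X^{(k)}$ has exactly one nonzero term, a contradiction.
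\end{proof}

\noindent{\bf Proof of Theorem 1.1(2)}

\vspace{1mm}

By Lemma 3.2 we may assume that $M_2,\cdots,M_l$ are rational homology spheres, so that $q_1:|Y|\rightarrow M_1$ is an isomorphism on real homology. Since $b_1(M_1)=b_1(Y)>1$, the summand $M_1$ is not $\s^1\times\s^2$, and therefore $\pi_2(M_1)=0$.

The subgroup $q_1^\ast H^2(M_1;\Z)$ has finite index in $H^2(|Y|;\Z)$, and replacing $n$ by $kn$ multiplies $c_1(P)$ by $k$. So we may assume that $P=q_1^\ast P_1$ for a principal circle bundle $P_1\rightarrow M_1$. By the Gysin sequences, the composite $X\rightarrow P\rightarrow P_1$ is an isomorphism on real homology. By the homotopy sequence, $\pi_2(P_1)=0$. Hence every map $\s^2\rightarrow X$ represents zero in $H_2(X;\R)$. The image of the Hurewicz map thus lies in the torsion subgroup of $H_2(X;\Z)$, which is finite. \hfill$\Box$

\end{document}
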